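\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of the Collapse Theorem for Dirac Eigenvalues on Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ammann and B\"ar on twisted Dirac operators on collapsing circle bundles with geodesic fibers. Each divergent eigenvalue is enclosed between two elementary bounds with the same leading term. No auxiliary line bundles or $\Spin^c$ structures are needed, and one argument covers all dimensions and all spin structures.

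We also derive their formula for the Dirac spectrum of 3-dimensional Heisenberg manifolds without representation theory.

\medskip
{\bf Mathematics Classification:} 58J50, 53C27
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Dirac eigenvalues of a closed spin manifold move continuously with the metric. If the manifold collapses to one of lower dimension, one would like to know which of them have a limit and how fast the others escape.

The main theorem of Ammann and B\"ar \cite[Theorems 4.1 and 4.5]{AB} answers this for a circle bundle $M\to N$ with geodesic fibers of length $2\pi\ell\to0$. The eigenvalues can be labelled continuously so that $\ell\lambda_{j,k}(\ell)\to k$. Here $k$ runs through $\ZZ$ if the spin structure is {\it projectable} and through $\ZZ+\frac12$ otherwise. Those with $k=0$ converge uniformly to the Dirac eigenvalues of $N$, taken with both signs if $\dim N$ is odd.

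Ammann \cite{Am} extended the method to fibers of varying length, and Roos \cite{R1} to general collapse of codimension one. Like the original proof, these papers identify every Fourier mode along the fibers with a space of twisted spinors on the base. Habib and Richardson \cite{HR} treat Riemannian flows by transversal spin geometry. Lott \cite{Lo} and Roos \cite{R2} study collapse with bounded curvature in any codimension.

Our proof retains two ideas of \cite{AB}: the Fourier decomposition, and the splitting of the operator into anticommuting vertical and horizontal parts and a bounded remainder. We then estimate the eigenvalues of the full operator directly. On the $k$-th mode every eigenvalue branch satisfies
\[
 |\lambda'(\ell)|\le \frac{|k|}{\ell^2}+C
 \qquad\text{and}\qquad
 |\lambda(\ell)|\ge \frac{|k|}{\ell}-C\ell .
\]
Integrating the first inequality gives an upper bound with the same leading term as the second. Thus the modes $k\ne0$ never have to be transferred to the base, and the horizontal operator need not be diagonalized on them. The table shows the resulting changes.

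\begin{center}\small
\begin{tabular}{|p{2.8cm}|p{6cm}|p{4.7cm}|}
\hline
 & in \cite{AB} & here\\ \hline
splitting & Christoffel symbols and two lemmas on the spinor connection & linearity of the Koszul formula\\ \hline
modes $k\ne0$ & identified with spinors on $N$ twisted by powers of a line bundle & no identification\\ \hline
asymptotics & spectrum of a model operator, followed by perturbation & the two inequalities\\ \hline
$\dim N$ odd & second version of the proof & affects only the limit for $k=0$\\ \hline
nonprojectable & third version, with a $\Spin^c$ structure & no separate argument\\ \hline
\end{tabular}
\end{center}

The lower bound is known; in \cite{Am} it is obtained by squaring. Analytic eigenvalue branches were used in adiabatic limits by Dai \cite{Dai}, and Lott \cite[Proposition 1]{Lo} integrates a bound on their derivatives to compare different metrics. Our contribution is the observation that the two bounds above suffice for the theorem. The branches come from Rellich's classical theorem, which replaces the perturbation argument at the end of the proof in \cite{AB}. It also shows that the labelling can be chosen real analytic.

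The first two sections state the textbook results that we use. Section 3 treats the motivating example of \cite{AB}, the Heisenberg manifolds (Theorem \ref{heis}). Their spectrum was computed by representation theory in \cite{AB,GR,KU}; see also \cite{DDT}. We use instead the well-known ladder argument for Landau levels and a count of theta functions, compare \cite{Ch,Me}. The collapse theorem (Theorem \ref{main}) is proved in Section 4, which does not depend on Section 3. No result of \cite{AB} is assumed. The isospectral deformations studied there are not discussed.

\section{Review of Dirac Operators}

We need three standard facts, see \cite{LM}.

First, let $(e_a)$ be a local oriented orthonormal frame on a Riemannian spin manifold. A lift to the spin structure trivializes the spinor bundle. Clifford multiplication by $e_a$ becomes a constant skew-Hermitian matrix $\gamma_a$, with $\gamma_a\gamma_b+\gamma_b\gamma_a=-2\delta_{ab}$. The Dirac operator, twisted by a Hermitian bundle with metric connection, is
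\begin{equation}\label{dirac}
 D=\sum_a\gamma_a\partial_{e_a}+\frac14\sum_{a,b,c}\Gamma_{ab}^c\,\gamma_a\gamma_b\gamma_c .
\end{equation}
Here $\partial$ is differentiation in this trivialization, coupled to the twisting connection, and
\begin{equation}\label{koszul}
 2\Gamma_{ab}^c=s_{ab}^c-s_{bc}^a+s_{ca}^b,
 \qquad\text{where}\quad [e_a,e_b]=\sum_c s_{ab}^c\,e_c .
\end{equation}

Second, on a closed manifold $D$ is self-adjoint with the first Sobolev space as its domain. Its resolvent is compact and its eigenspinors are smooth.

Third, the irreducible modules of the complex Clifford algebra on $\gamma_1,\dots,\gamma_n$ have dimension $2^{[n/2]}$. For even $n$ there is just one, $\Sigma_n$. For odd $n$ there are two, $\Sigma_n$ and $\Sigma_n^-$. They differ by the sign of all $\gamma_i$, and $\gamma_1\cdots\gamma_n$ acts on them by opposite nonzero scalars. If we take a spinor module $\Sigma_{n+1}$ for $\gamma_0,\dots,\gamma_n$ and forget $\gamma_0$, we therefore get
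\begin{equation}\label{restrict}
 \Sigma_{n+1}\cong\Sigma_n\quad(n\text{ even}),\qquad
 \Sigma_{n+1}\cong\Sigma_n\oplus\Sigma_n^-\quad(n\text{ odd}).
\end{equation}
Indeed, the dimension fixes the number of summands, and for odd $n$ both types occur because $\gamma_0$ anticommutes with $\gamma_1\cdots\gamma_n$.

\section{Review of Perturbation Theory}

We write $\NN=\{1,2,\dots\}$ and always list eigenvalues with multiplicity. The following is a special case of \cite[Chapter VII, Theorem 3.9]{Ka}.

\begin{theorem}[Rellich]\label{rellich}
Let $A$ be a self-adjoint operator with compact resolvent in an infinite-dimensional Hilbert space $V$. Let $B(\ell)$ be a real analytic family of bounded self-adjoint operators, where $\ell$ ranges over an open interval $I$. Then there are real analytic maps $\lambda_j:I\to\RR$ and $\psi_j:I\to V$, $j\in\NN$, such that for each $\ell$ the $\psi_j(\ell)$ form an orthonormal basis of eigenvectors of $A+B(\ell)$ with eigenvalues $\lambda_j(\ell)$.
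\end{theorem}

We call the functions $\lambda_j$ {\it branches}. Self-adjointness gives
\[
 (\lambda_j(s)-\lambda_j(\ell))\,\langle\psi_j(s),\psi_j(\ell)\rangle
 =\langle(B(s)-B(\ell))\psi_j(s),\psi_j(\ell)\rangle .
\]
Dividing by $s-\ell$ and letting $s\to\ell$ yields the Hellmann--Feynman formula $\lambda_j'=\langle B'\psi_j,\psi_j\rangle$. In particular,
\begin{equation}\label{slope}
 |\lambda_j'(\ell)|\le\|B'(\ell)\| .
\end{equation}

\section{The Heisenberg Example}

Let $G$ be $\RR^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. The fields $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $[X,Y]=\partial_z$ are left invariant. For $r\in\NN$ and $d,T>0$ let $M(r,d,T)$ be the left quotient of $G$ by the lattice $r\ZZ\times\ZZ\times\ZZ$, with oriented orthonormal frame $(-dX,-dY,T^{-1}\partial_z)$.

Relative to this frame a spin structure is a homomorphism from the lattice to $\{\pm1\}$. Its values $\delta_1,\delta_2,\delta_3$ on $(r,0,0)$, $(0,1,0)$, $(0,0,1)$ are subject only to $\delta_3^r=1$. A spinor is a pair of functions on $G$, each satisfying
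\begin{equation}\label{period}
\begin{gathered}
 u(x+r,y,z+ry)=\delta_1u(x,y,z),\\
 u(x,y+1,z)=\delta_2u(x,y,z),\qquad u(x,y,z+1)=\delta_3u(x,y,z).
\end{gathered}
\end{equation}
As in \cite{AB} we take
$\gamma_1=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$,
$\gamma_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$\gamma_3=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$.
The only nonzero structure constants are $s_{12}^3=-s_{21}^3=d^2T$. Hence the last term in \eqref{dirac} is $\frac14d^2T\gamma_1\gamma_2\gamma_3=-\frac14d^2T$.

The $L^2$-space of functions \eqref{period} is the orthogonal sum of the spaces $F_\tau$ on which $\partial_z=2\pi i\tau$, where $e^{2\pi i\tau}=\delta_3$. Put $b=-d(iX+Y)$, $m=2\pi\tau/T$ and $c=4\pi d^2\tau$. Then $b^*=-d(iX-Y)$, and $bb^*=b^*b+c$ on $F_\tau$. On $F_\tau\oplus F_\tau$ we have
\[
 Q:=D+\frac{d^2T}4=\begin{pmatrix}-m&b^*\\ b&m\end{pmatrix},\qquad
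 Q^2=m^2+\begin{pmatrix}b^*b&0\\0&bb^*\end{pmatrix}.
\]

{\bf Case 1:} $\tau=0$. The functions $e^{2\pi i(\alpha x+\beta y)}$ with $e^{2\pi ir\alpha}=\delta_1$ and $e^{2\pi i\beta}=\delta_2$ are an orthogonal basis of $F_0$. On each of them $b$ is the scalar $2\pi d(\alpha-i\beta)$. This gives the eigenvalues $\pm2\pi d\sqrt{\alpha^2+\beta^2}$ of $Q$.

\medskip
{\bf Case 2:} $\tau>0$. By the formula for $Q^2$, the space $F_\tau$ is the orthogonal sum of the eigenspaces $W(\mu)$ of $b^*b$, and these consist of smooth functions. For $\mu>0$ the relation $bb^*=b^*b+c$ shows that $b:W(\mu)\to W(\mu-c)$ is an isomorphism with inverse $b^*/\mu$. Since $b^*b\ge0$, only $\mu=0,c,2c,\dots$ can occur, and each has multiplicity $\dim\ker b$.

To find this number, expand $u=e^{2\pi i\tau z}\sum_\beta u_\beta(x)e^{2\pi i\beta y}$ with $e^{2\pi i\beta}=\delta_2$. The equation $bu=0$ reads $u_\beta'=-2\pi(\beta+\tau x)u_\beta$, so
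\[
 u_\beta(x)=a_\beta\,e^{-\pi(\beta+\tau x)^2/\tau}.
\]
The first condition in \eqref{period} becomes $a_{\beta+\tau r}=\delta_1a_\beta$, where $\tau r\in\NN$. Such coefficients are bounded, so the series converges to a smooth solution. Thus $\dim\ker b=\tau r$.

Now $F_\tau\oplus F_\tau$ splits into the $Q$-invariant spaces $W(0)\oplus0$ and $W(kc)\oplus W((k-1)c)$, $k\in\NN$. On the first one $Q=-m$. On the others $Q$ has trace zero and square $m^2+kc$. So each of $\pm\sqrt{m^2+kc}$ occurs $\tau r$ times.

\medskip
{\bf Case 3:} $\tau<0$. The antilinear map $(u,v)\mapsto(-\bar v,\bar u)$ commutes with the $\gamma_a$, hence with $D$, and interchanges $\tau$ and $-\tau$. This doubles the multiplicities of Case 2.

\medskip
We have proved \cite[Theorem 3.1]{AB}:

\begin{theorem}\label{heis}
The Dirac spectrum of $M(r,d,T)$ for the spin structure $(\delta_1,\delta_2,\delta_3)$ is obtained by subtracting $d^2T/4$ from the following numbers:
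\begin{itemize}
\item[\rm a)] $\pm2\pi d\sqrt{\alpha^2+\beta^2}$, once for each sign and each $(\alpha,\beta)\in\RR^2$ with $e^{2\pi ir\alpha}=\delta_1$ and $e^{2\pi i\beta}=\delta_2$, provided that $\delta_3=1$;
\item[\rm b)] $-2\pi\tau/T$ and $\pm2\sqrt{\pi^2\tau^2T^{-2}+k\pi d^2\tau}$ for $k\in\NN$, each $2\tau r$ times, for every $\tau>0$ with $e^{2\pi i\tau}=\delta_3$.
\end{itemize}
\end{theorem}

When the fiber length $T$ tends to zero, only the eigenvalues in a) stay bounded. Those in b) grow like $\pm2\pi\tau/T$. We now prove the general form of this statement.

\section{Collapsing Circle Bundles}

Let $M$ be a closed connected Riemannian spin manifold of dimension $n+1\ge2$. Suppose that $S^1=\RR/2\pi\ZZ$ acts freely by isometries and that the generating vector field $K$ has constant length. Let $\pi:M\to N=M/S^1$ be the projection and $g$ the quotient metric. Define the 1-form $\omega$ by $\omega(K)=1$ and $\ker\omega=K^\perp$, and put
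\[
 g_\ell=\pi^*g+\ell^2\,\omega\otimes\omega,\qquad \ell>0 .
\]
Let $E\to N$ be a Hermitian vector bundle with metric connection. We write $D_\ell$ for the Dirac operator of $(M,g_\ell)$ twisted by $\pi^*E$.

The oriented $g_\ell$-orthonormal frames with first vector $K/\ell$ form a copy of $\pi^*P_{\mathrm{SO}}(N)$, for every $\ell$. The part of the spin structure lying over them is a $\Spin(n)$-bundle $P\to M$ which does not depend on $\ell$. The flow of $K$ lifts to this double cover. At time $2\pi$ the lift is multiplication by a sign $\varepsilon$, which is constant since $M$ is connected. The spin structure is called {\it projectable} if $\varepsilon=1$, that is, if the $S^1$-action lifts. In that case $P/S^1$ is the {\it induced spin structure} of $N$. Set $\Lambda=\ZZ$ if $\varepsilon=1$ and $\Lambda=\ZZ+\frac12$ if $\varepsilon=-1$.

\begin{theorem}[Ammann--B\"ar]\label{main}
There are real analytic functions $\lambda_{j,k}$ on $(0,\infty)$, indexed by $j\in\NN$ and $k\in\Lambda$, whose values at each $\ell$ list the eigenvalues of $D_\ell$ and which behave as follows for $\ell\to0$.
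\begin{itemize}
\item[\rm(1)] For all $j$ and $k$ we have $\ell\,\lambda_{j,k}(\ell)\to k$. In particular, $\lambda_{j,k}(\ell)\to\pm\infty$ unless $k=0$.
\item[\rm(2)] Let the spin structure be projectable, and let $\mu_1,\mu_2,\dots$ be the eigenvalues of the twisted Dirac operator $D^E$ of $N$ for the induced spin structure. Then, uniformly in $j$,
\begin{align*}
 &\lambda_{j,0}(\ell)\to\mu_j &&\text{if $n$ is even},\\
 &\lambda_{2j-1,0}(\ell)\to\mu_j,\quad\lambda_{2j,0}(\ell)\to-\mu_j &&\text{if $n$ is odd}.
\end{align*}
\end{itemize}
\end{theorem}

All the operators $D_\ell$ act on the same bundle $S=(P\times_{\Spin(n)}\Sigma_{n+1})\otimes\pi^*E$. The volume forms differ by constant factors, so we may use the $L^2$-product of $g_1$ throughout. Let $\gamma_0$ be Clifford multiplication by $K/\ell$. Then $J=i\gamma_0$ is self-adjoint, unitary and independent of $\ell$.

Over a ball $U\subset N$ write $\pi^{-1}(U)=U\times S^1$ with $K=\partial_t$. Choose an oriented orthonormal frame $f_1,\dots,f_n$ on $U$. Let $e_0=K/\ell$ and let $e_i=\tilde f_i$ be the horizontal lifts. We lift this frame to $P$ along $t=0$ and move it with the flow. Sections of $S$ then become maps $\psi(x,t)\in\Sigma_{n+1}\otimes E_x$ with $\psi(x,t+2\pi)=\varepsilon\psi(x,t)$, and the flow is translation in $t$. Fourier expansion along the flow gives
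\[
 L^2(S)=\bigoplus_{k\in\Lambda}V_k ,
\]
where $V_k$ consists of the sections which are locally of the form $e^{ikt}\varphi(x)$. Any $\varphi$ with compact support in $U$ is allowed, so $\dim V_k=\infty$. Since $D_\ell$ and $J$ commute with the flow, they preserve this decomposition.

\begin{lemma}\label{split}
On $V_k$ we have
\begin{equation}\label{three}
 D_\ell=\frac k\ell\,J+D_h+\ell Z,\qquad JD_h=-D_hJ,
\end{equation}
where $D_h$ and $Z$ are self-adjoint and independent of $\ell$, the resolvent of $D_h$ is compact, and $Z$ is bounded. In the projectable case $D_h|_{V_0}$ is equivalent to $D^E$ for even $n$ and to $D^E\oplus(-D^E)$ for odd $n$.
\end{lemma}

\begin{proof}
For $i,j\ge1$ we have
\[
 [e_0,e_i]=0,\qquad [e_i,e_j]=\widetilde{[f_i,f_j]}+\ell\,\omega([e_i,e_j])\,e_0 .
\]
So the structure functions are affine in $\ell$. Their constant terms are those of the frame $(f_i)$, and are zero if an index is $0$. By \eqref{koszul} the same is true of the Christoffel symbols. Hence \eqref{dirac} takes the form
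\[
 D_\ell=\frac1\ell\,\gamma_0\partial_t+D_h+\ell Z,\qquad
 D_h=\sum_{i=1}^n\gamma_i\partial_{e_i}+\frac14\sum_{i,j,p=1}^n{}^N\Gamma_{ij}^p\,\gamma_i\gamma_j\gamma_p ,
\]
where $Z$ has order zero and does not depend on $\ell$. Each term of $D_h$ contains an odd number of factors from $\gamma_1,\dots,\gamma_n$, so $D_h$ anticommutes with $J$.

Solving the three equations for $\ell=1,2,3$ expresses $D_h$ and $Z$ as fixed real linear combinations of $D_1,D_2,D_3$. Thus they are globally defined and symmetric, and they commute with the flow. As $M$ is compact, $Z$ is bounded. On $V_k$ we have $\gamma_0\partial_t=kJ$. There $D_h=D_1-kJ-Z$ is a bounded perturbation of $D_1$, so it is self-adjoint with compact resolvent.

Finally, let $\varepsilon=1$. The elements of $V_0$ are the pull-backs of sections of $((P/S^1)\times_{\Spin(n)}\Sigma_{n+1})\otimes E$, and on them $\partial_{e_i}=\partial_{f_i}$. So $D_h$ is the operator \eqref{dirac} of $N$, formed with the module $\Sigma_{n+1}$. Now apply \eqref{restrict}.
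\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $C=\|Z\|$. We apply Theorem \ref{rellich} on each $V_k$ with $A=D_h$ and $B(\ell)=(k/\ell)J+\ell Z$.

\medskip
{\bf Case 1:} $k=0$. Here we can take $I=\RR$. By \eqref{slope} every branch satisfies
\[
 |\lambda(\ell)-\lambda(0)|\le C\ell\qquad(\ell>0).
\]
By Lemma \ref{split} we can order the branches so that their values at $0$ are $\mu_1,\mu_2,\dots$ for even $n$ and $\mu_1,-\mu_1,\mu_2,-\mu_2,\dots$ for odd $n$. This proves (2), and also (1) for $k=0$.

\medskip
{\bf Case 2:} $k\ne0$. Take $I=(0,\infty)$ and let $\lambda$ be a branch with unit eigenspinor $\psi$. By \eqref{slope} we have $|\lambda'(\ell)|\le|k|/\ell^2+C$. Integration from $\ell$ to $1$ gives
\begin{equation}\label{upper}
 |\lambda(\ell)|\le\frac{|k|}\ell+|\lambda(1)|+C\qquad(0<\ell\le1).
\end{equation}
Since $JD_h=-D_hJ$, we have $\re\langle D_h\psi,J\psi\rangle=0$. Pairing $D_\ell\psi=\lambda\psi$ with $J\psi$ and using \eqref{three}, we find $\lambda\langle\psi,J\psi\rangle=k/\ell+\ell\re\langle Z\psi,J\psi\rangle$. Therefore
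\begin{equation}\label{lower}
 |\lambda(\ell)|\ge\frac{|k|}\ell-C\ell .
\end{equation}
Choose $\ell_0>0$ with $C\ell_0^2<|k|$. By \eqref{lower} no branch vanishes on $(0,\ell_0]$. Hence \eqref{upper} and \eqref{lower} yield
\[
 \lim_{\ell\to0}\ell\,\lambda(\ell)=|k|\operatorname{sign}\lambda(\ell_0).
\]

Each sign occurs for infinitely many branches. Indeed, the spectrum of $D_h$ on $V_k$ is unbounded because the resolvent is compact and $\dim V_k=\infty$. It is symmetric about $0$ because $JD_h=-D_hJ$. So $D_h$ is bounded neither above nor below on $V_k$, and the same holds for its bounded perturbation $D_{\ell_0}$.

Consequently, for each nonzero $k\in\Lambda$ the branches from $V_k$ and $V_{-k}$ with $\ell\lambda(\ell)\to k$ form a countably infinite family. Label them $\lambda_{1,k},\lambda_{2,k},\dots$. Every branch receives exactly one label, and (1) follows.
\end{proof}

\end{document}
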